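\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{mathabx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Dd}{\widecheck{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\Hol}{\mathcal{H}(\mathbb{D})}
\newcommand{\om}{\omega}
\newcommand{\omg}{\widehat{\omega}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\Ho}{H_{\omega}}

\begin{document}

\title[Hilbert-type operators on Hardy spaces]{Hilbert-type operators on Hardy spaces: a short proof by Taylor coefficients}
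\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47G10, 30H10}

\begin{abstract}
Let $H_\omega$ be the Hilbert-type operator associated with a radial weight $\omega$. Merch\'an, Pel\'aez and de la Rosa showed that $H_\omega$ is bounded on $H^p$, $1<p<\infty$, precisely when $\omega$ satisfies a doubling condition and a Muckenhoupt-type condition, and that the answer does not change if the domain or the target is replaced by any of three related spaces. We give a short proof of their full theorem. Both directions follow from one elementary inequality involving Taylor coefficients and their first differences. No estimates of Bergman kernels, decomposition theorems or two-weight Hardy inequalities are needed, and the same argument covers $p=1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Hol$ be the set of analytic functions $f(z)=\sum_{n\ge0}\widehat f(n)z^n$ on the unit disc $\D$. We write $M_p(r,f)$ for the $L^p$-mean of $f$ over the circle $|z|=r$, and $M_\infty(r,f)$ for its maximum modulus there. For $1\le p<\infty$ we work with the four spaces determined by the norms
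\begin{align*}
\|f\|^p_{H^p}&=\sup_{0<r<1}M_p^p(r,f), &
\|f\|^p_{D^p_{p-1}}&=|f(0)|^p+\int_\D|f'(z)|^p(1-|z|)^{p-1}\,dA(z),\\
\|f\|^p_{H(\infty,p)}&=\int_0^1M^p_\infty(r,f)\,dr, &
\|f\|^p_{HL(p)}&=\sum_{n=0}^\infty|\widehat f(n)|^p(n+1)^{p-2},
\end{align*}
where $dA=dx\,dy/\pi$. \emph{From now on, $X_p$ and $Y_p$ stand for any two of these spaces}, possibly equal. Classical theorems of Hardy--Littlewood, Littlewood--Paley and Flett \cite{Duren,Flett,LP} provide the continuous inclusions
\begin{equation}\label{eq:incl}
\begin{split}
D^p_{p-1}\subset H^p\subset HL(p),&\quad 1\le p\le2,\\
HL(p)\subset H^p\subset D^p_{p-1},&\quad 2\le p<\infty.
\end{split}
\end{equation}

By a radial weight we mean an integrable function $\om\ge0$ on $[0,1)$ whose tail $\omg(r)=\int_r^1\om(s)\,ds$ is positive for every $r<1$. Its moments are $\om_x=\int_0^1s^x\om(s)\,ds$, $x\ge0$. The class $\DD$ is defined by the inequality $\omg(r)\le C\omg(\frac{1+r}2)$, and the class $\Dd$ by $\omg(r)\ge C\omg(1-\frac{1-r}K)$, each required for all $0\le r<1$ with some constants $C,K>1$. Their intersection is denoted by $\DDD$.

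The Hilbert matrix acts on analytic functions through $H(f)(z)=\int_0^1\frac{f(t)}{1-tz}\,dt$, and this operator is bounded on $H^p$ for $1<p<\infty$ \cite{DiS}. Pel\'aez and de la Rosa \cite{PelRosa} introduced the weighted version
\[
\Ho(f)(z)=\int_0^1f(t)\left(\frac1z\int_0^zB^\om_t(\zeta)\,d\zeta\right)\om(t)\,dt,
\qquad B^\om_t(\zeta)=\sum_{n=0}^\infty\frac{(t\zeta)^n}{2\om_{2n+1}},
\]
in which $B_t^\om$ is the reproducing kernel of the Bergman space $A^2_\om$. Writing $|f(t)|$ in place of $f(t)$ defines the sublinear operator $\widetilde{\Ho}$. As $\om_x\ge\rho^x\omg(\rho)$ for every $\rho\in(0,1)$, the kernel series converges uniformly for $t\in[0,1)$ and $\zeta$ in a compact subset of $\D$. Thus, if $T\in\{\Ho,\widetilde{\Ho}\}$ and $\int_0^1|f(t)|\om(t)\,dt<\infty$, then $T(f)\in\Hol$ and
\begin{equation}\label{eq:series}
T(f)(z)=\sum_{n=0}^\infty\frac{\int_0^1h(t)t^n\om(t)\,dt}{2(n+1)\om_{2n+1}}\,z^n,
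\end{equation}
with $h=f$ or $h=|f|$, respectively.

For $1<p<\infty$ and $p'=\frac p{p-1}$, put
\begin{align*}
M_p(\om)&=\sup_{N\in\N}\left(\sum_{n=0}^N\frac1{(n+1)^2\om_{2n+1}^p}\right)^{\frac1p}
\left(\sum_{n=N}^\infty\om_{2n+1}^{p'}(n+1)^{p'-2}\right)^{\frac1{p'}},\\
M_{p,c}(\om)&=\sup_{0<r<1}\left(\int_0^r\frac{dt}{\omg(t)^p}\right)^{\frac1p}
\left(\int_r^1\left(\frac{\omg(t)}{1-t}\right)^{p'}dt\right)^{\frac1{p'}}.
\end{align*}
The equivalence of (i)--(iv) below is the main theorem of Merch\'an, Pel\'aez and de la Rosa \cite[Theorem~1]{MPR}. Our aim is to give a simpler proof of it, which passes through the additional condition (v).

\begin{theorem}\label{th:main}
Suppose that $\om$ is a radial weight, $1<p<\infty$, $T\in\{\Ho,\widetilde{\Ho}\}$ and $X_p,Y_p\in\{H(\infty,p),H^p,D^p_{p-1},HL(p)\}$. These conditions are equivalent:
\begin{itemize}
\item[(i)] $T:X_p\to Y_p$ is bounded;
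\item[(ii)] $\om\in\DDD$ and $M_p(\om)<\infty$;
\item[(iii)] $\om\in\DD$ and $M_p(\om)<\infty$;
\item[(iv)] $\om\in\DD$ and $M_{p,c}(\om)<\infty$;
\item[(v)] $\om\in\DD$ and, for some $\alpha>\frac1p$ and $C>0$,
\begin{equation}\label{eq:decay}
\omg(t)\le C\left(\frac{1-t}{1-r}\right)^{\alpha}\omg(r),\quad 0\le r\le t<1.
\end{equation}
\end{itemize}
\end{theorem}

In \cite{MPR}, necessity is obtained from two families of test functions. One of them depends on $\om$, and its norms are computed by means of the Riesz projection and a decomposition theorem from \cite{MatPav}. Sufficiency uses, in addition, a mixed-norm embedding, a comparison of the four norms of $\widetilde{\Ho}(f)$, estimates for integral means of kernels going back to \cite{PR16}, and two applications of Muckenhoupt's theorem \cite{Muck}. Membership in $\DDD$ is deduced from \cite[Theorem~3]{PR21}.

None of these tools is used here. Their role is taken by Lemma~\ref{le:coef}, which bounds all four norms of a power series in terms of its coefficients and their first differences. It allows complex coefficients, so it applies directly to $T(f)$, and sufficiency reduces to a geometric series. It also gives the norms of the polynomials $N^{-2}(1+z+\dots+z^{N-1})^2$, which are our only test functions. They suffice because the inequality they produce improves itself to \eqref{eq:decay}. Besides textbook facts, we assume only \eqref{eq:incl}.

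The endpoint $p=1$ has a separate proof in \cite{MPR}, based on Carleson measures and smooth Ces\`aro polynomials. Our argument includes it, and so recovers the criterion of \cite[Theorem~2(v)]{MPR} and the comparison of exponents in \cite[Theorem~5]{MPR}.

\begin{corollary}\label{co:p1}
Suppose that $\om$ is a radial weight and $T\in\{\Ho,\widetilde{\Ho}\}$.
\begin{itemize}
\item[(i)] $T:X_1\to Y_1$ is bounded if and only if $\om\in\DD$ and
\[
\sup_{0\le r<1}\frac{\omg(r)}{1-r}\int_0^r\frac{dt}{\omg(t)}<\infty.
\]
\item[(ii)] The exponents $p\ge1$ for which $T:X_p\to Y_p$ is bounded form a set of the type $[1,\infty)\cap(p_0,\infty)$, with $0\le p_0\le\infty$.
\end{itemize}
\end{corollary}

Several ideas come from earlier work. From \cite{MPR} we keep the majorization of $|f(t)|$ by $M_\infty(t,f)$, and the way of extracting the doubling property from one block of coefficients. The self-improvement in Lemma~\ref{le:weights} is an argument of Bari--Stechkin type \cite{BS}. A continuous form of it, in which (v) is implicit, appears in the last section of \cite{MPR}, where it serves to reformulate the theorem after it has been proved. Lemma~\ref{le:coef} is a relative of the theorems of Hardy--Littlewood and Pavlovi\'c on decreasing coefficients \cite{Pav}, and its proof uses the H\"older--Parseval device familiar from the Carlson--Beurling inequality. Differences of coefficients have also been used in \cite{LW,PRWW} to bound $B^\om_t$ pointwise. In particular, \cite{PRWW} shortens the proof of the upper kernel estimates of \cite{PR16}, using differences of an order that depends on $\om$. For our purpose first differences are enough.

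Section~\ref{sec:pre} contains two lemmas on weights and two on function spaces. Theorem~\ref{th:main} and Corollary~\ref{co:p1} are proved in Section~\ref{sec:main}. We write $A\lesssim B$, or $B\gtrsim A$, if $A\le CB$ with $C$ depending at most on $p$ and $\om$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\section{Preliminary results}\label{sec:pre}

For $j=0,1,2,\dots$ we set
\[
r_j=1-2^{-j},\qquad w_j=\omg(r_j),\qquad a_j=2^{j/p}w_j,
\]
and we let $I(j)$ be the set of the $2^j$ integers $n$ with $2^j\le n+1<2^{j+1}$. The lemmas labelled with letters are known, and we prove them to keep the paper self-contained. The first is part of \cite[Lemma~2.1]{PelSum}.

\begin{letterlemma}\label{le:doubling}
A radial weight $\om$ is in $\DD$ if and only if $\om_x\lesssim\om_{2x}$ for $x\ge0$. In that case $\om_{2^j}\asymp w_j$, and consequently
\begin{equation}\label{eq:block}
\om_{n/2}\asymp\om_{2n+1}\asymp\om_{2n+3}\asymp\omg(t)\asymp w_j,
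\quad n\in I(j),\quad r_j\le t\le r_{j+1}.
\end{equation}
\end{letterlemma}

\begin{proof}
By monotonicity, the two conditions amount to $w_j\lesssim w_{j+1}$ and $\om_{2^j}\lesssim\om_{2^{j+1}}$, respectively. So it suffices to show that each of them implies $\om_{2^j}\asymp w_j$ for $j\ge1$. The bound $\om_{2^j}\ge r_j^{2^j}w_j\ge w_j/4$ holds for every weight.

If $w_i\le Cw_{i+1}$ for all $i$, then
\[
\om_{2^j}\le w_j+\sum_{i=0}^{j-1}r_{i+1}^{2^j}w_i
\le w_j\Big(1+\sum_{m=1}^\infty C^me^{-2^{m-1}}\Big)\lesssim w_j.
\]
If $\om_x\le C\om_{2x}$ for all $x$, fix $m\in\N$ with $Ce^{-2^m}\le\frac12$ and take $x=2^{j+m}$. Then $\om_{2x}\le r_j^x\om_x+w_j\le\frac12\om_{2x}+w_j$, whence $\om_{2^j}\le C^{m+1}\om_{2x}\le2C^{m+1}w_j$.
\end{proof}

The next lemma shows that all the conditions on the weight in Theorem~\ref{th:main} express the geometric decay of $\{a_j\}$.

\begin{lemma}\label{le:weights}
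For $\om\in\DD$ and $1\le p<\infty$, these conditions are equivalent:
\begin{itemize}
\item[(a)] $\sum_{j=0}^ka_j^{-p}\lesssim a_k^{-p}$ for all $k\ge0$;
\item[(b)] there is $\e>0$ such that $a_k\lesssim2^{-\e(k-j)}a_j$ for all $0\le j\le k$;
\item[(c)] \eqref{eq:decay} holds for some $\alpha>\frac1p$.
\end{itemize}
If $p>1$, they are also equivalent to $M_p(\om)<\infty$, and to $M_{p,c}(\om)<\infty$.
\end{lemma}

\begin{proof}
Let $S_k=\sum_{j=0}^ka_j^{-p}$. If $S_k\le Ca_k^{-p}$ for all $k$, with $C>1$, then $S_{k-1}\le(1-\frac1C)S_k$. Therefore
\[
a_j^{-p}\le S_j\le\left(1-\tfrac1C\right)^{k-j}S_k\le C\left(1-\tfrac1C\right)^{k-j}a_k^{-p},\quad j\le k,
\]
and (a) implies (b). The converse follows by summing a geometric series. Condition (b) is \eqref{eq:decay} for $\alpha=\frac1p+\e$, $r=r_j$ and $t=r_k$, so it is equivalent to (c) by \eqref{eq:block}.

Now let $p>1$. From \eqref{eq:block} and $p'-1=p'/p$ we get
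\begin{gather*}
\sum_{n\in I(j)}\frac1{(n+1)^2\om_{2n+1}^p}\asymp\int_{r_j}^{r_{j+1}}\frac{dt}{\omg(t)^p}\asymp a_j^{-p},\\
\sum_{n\in I(j)}\om_{2n+1}^{p'}(n+1)^{p'-2}\asymp\int_{r_j}^{r_{j+1}}\left(\frac{\omg(t)}{1-t}\right)^{p'}dt\asymp a_j^{p'}.
\end{gather*}
If $N\in I(k)$ and $r_k\le r<r_{k+1}$, the products defining $M_p(\om)$ and $M_{p,c}(\om)$ are thus $\lesssim S_k^{1/p}\big(\sum_{j\ge k}a_j^{p'}\big)^{1/p'}$, which is bounded under (b). Conversely, for $N=2^{k+1}-1$ and $r=r_{k+1}$ both products are $\gtrsim S_k^{1/p}a_{k+1}\asymp S_k^{1/p}a_k$. Hence the finiteness of either supremum gives (a).
\end{proof}

We turn to the function spaces. For each fixed $s>0$ we have the elementary estimates
\begin{equation}\label{eq:beta}
\sum_{n=0}^\infty(n+1)^{s-1}r^n\asymp(1-r)^{-s},\qquad
\int_0^1r^n(1-r)^{s-1}\,dr\asymp(n+1)^{-s}.
\end{equation}
The following embedding can be found in \cite[Section~2]{MPR}.

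\begin{letterlemma}\label{le:embed}
If $1\le p<\infty$ and $f\in\Hol$, then
\[
\sum_{j=0}^\infty2^{-j}M^p_\infty(r_{j+1},f)\le4\|f\|^p_{H(\infty,p)}\lesssim\|f\|^p_{X_p}.
\]
\end{letterlemma}

\begin{proof}
The first inequality holds because $M_\infty(r,f)$ is non-decreasing and $2^{-j}=4(r_{j+2}-r_{j+1})$. For the second, \eqref{eq:incl} leaves only two cases: $HL(p)$ with $p\le2$, and $D^p_{p-1}$ with $p>2$.

In the first case put $u_n=(n+1)^{\frac1p-1}$. By H\"older's inequality and \eqref{eq:beta},
\[
M^p_\infty(r,f)\le\Big(\sum_nu_nr^n\Big)^{p-1}\sum_n|\widehat f(n)|^pu_n^{1-p}r^n
\lesssim(1-r)^{\frac1p-1}\sum_n|\widehat f(n)|^pu_n^{1-p}r^n.
\]
Integrate in $r$, using \eqref{eq:beta} and $u_n^{1-p}(n+1)^{-1/p}=(n+1)^{p-2}$.

In the second case, $M_\infty(r,f)\le|f(0)|+\int_0^rM_\infty(t,f')\,dt$, so Hardy's classical inequality $\int_0^1(\int_0^r\varphi)^p\,dr\le p^p\int_0^1\varphi(r)^p(1-r)^p\,dr$, $\varphi\ge0$, gives
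\[
\|f\|^p_{H(\infty,p)}\lesssim|f(0)|^p+\int_0^1M^p_\infty(r,f')(1-r)^p\,dr.
\]
The right side is $\lesssim\|f\|^p_{D^p_{p-1}}$, since $(1-r)M^p_\infty(r,f')\le4M_p^p(\frac{1+r}2,f')$ by the subharmonicity of $|f'|^p$.
\end{proof}

The last lemma of this section is our main tool.

\begin{lemma}\label{le:coef}
Let $1\le p<\infty$ and $g(z)=\sum_{n\ge0}c_nz^n\in\Hol$. If
\begin{equation}\label{eq:coef}
(n+1)|c_n|+(n+1)^2|c_{n+1}-c_n|\le\la_j,\quad n\in I(j),\quad j\ge0,
\end{equation}
then $\|g\|^p_{X_p}\lesssim\sum_{j=0}^\infty2^{-j}\la_j^p$.
\end{lemma}

\begin{proof}
We have $\|g\|^p_{HL(p)}\le\sum_j\la_j^p\sum_{n\in I(j)}(n+1)^{-2}\le\sum_j2^{-j}\la_j^p$. By \eqref{eq:incl} and Lemma~\ref{le:embed}, this settles the case $p\ge2$, while for $1\le p<2$ it is enough to treat $D^p_{p-1}$.

The $n$-th coefficient of $G(z)=(1-z)g'(z)$ is $(n+1)(c_{n+1}-c_n)+c_n$, whose modulus is at most $2^{-j}\la_j$ for $n\in I(j)$. Since $1\le p<2$, Parseval's identity gives
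\[
M_2^p(r,G)\le\Big(\sum_j2^{-j}\la_j^2r^{2(2^j-1)}\Big)^{p/2}\le\sum_j2^{-jp/2}\la_j^pr^{2^j-1}.
\]
Define $q\in[2,\infty)$ by $\frac1q=\frac1p-\frac12$. H\"older's inequality and the standard bound $M_q(r,\frac1{1-z})\lesssim(1-r)^{\frac1q-1}$ yield $M_p^p(r,g')\lesssim(1-r)^{1-\frac{3p}2}M_2^p(r,G)$. Hence, by \eqref{eq:beta},
\[
\int_0^1M_p^p(r,g')(1-r)^{p-1}\,dr
\lesssim\sum_j2^{-jp/2}\la_j^p\int_0^1\frac{r^{2^j-1}}{(1-r)^{p/2}}\,dr
\asymp\sum_j2^{-j}\la_j^p.
\]
As $|g(0)|\le\la_0$, the lemma follows.
\end{proof}

\section{\texorpdfstring{Hilbert-type operators on $X_p$-spaces, $1\le p<\infty$}{Hilbert-type operators on Xp-spaces}}\label{sec:main}

\subsection{Necessity in Theorem~\ref{th:main}}

\begin{proposition}\label{pr:nec}
Let $\om$ be a radial weight, $1\le p<\infty$ and $T\in\{\Ho,\widetilde{\Ho}\}$. If $T:X_p\to Y_p$ is bounded, then $\om\in\DD$ and \eqref{eq:decay} holds for some $\alpha>\frac1p$.
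\end{proposition}

\begin{proof}
Given $x\ge1$, let $N=\lceil x\rceil$ and
\[
f_x(z)=\left(\frac{1+z+\dots+z^{N-1}}N\right)^2.
\]
The coefficients of $N^2f_x$ are $1,2,\dots,N,\dots,2,1,0,0,\dots$. So $f_x$ satisfies \eqref{eq:coef} with $\la_j=8\cdot4^jN^{-2}$ if $2^j<2N$, and $\la_j=0$ otherwise. Lemma~\ref{le:coef} gives $\|f_x\|^p_{X_p}\lesssim1/N$. By the hypothesis and Lemma~\ref{le:embed}, the function $g_x=T(f_x)$ then satisfies
\begin{equation}\label{eq:upper}
\|g_x\|^p_{H(\infty,p)}\lesssim\frac1x,\quad x\ge1.
\end{equation}

The inequality of arithmetic and geometric means shows that $f_x(t)\ge t^{N-1}\ge t^x$ on $[0,1)$. Hence, for either choice of $T$, the $n$-th coefficient of $g_x$ is at least $\om_{n+x}/(2(n+1)\om_{2n+1})$, by \eqref{eq:series}. In particular, $g_x(r)=M_\infty(r,g_x)$. If $y\ge2$, there are at least $y/2$ integers $n$ in $[3y,4y]$, and $(1-\frac1y)^n\ge4^{-4}$ for each of them. Keeping only these terms, we obtain
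\begin{equation}\label{eq:lower}
g_x\Big(1-\frac1y\Big)\gtrsim\frac{\om_{4y+x}}{\om_{6y}},\quad x\ge1,\quad y\ge2.
\end{equation}

\textbf{First step: doubling.} By \eqref{eq:upper},
\[
g_x\Big(1-\frac1x\Big)^p\le x\int_{1-1/x}^1g_x(r)^p\,dr\lesssim1.
\]
Taking $y=x$ in \eqref{eq:lower}, we find that $\om_{5x}\lesssim\om_{6x}$ for $x\ge2$. Since $(6/5)^4>2$, four applications give $\om_s\lesssim\om_{2s}$ for $s\ge10$. For $s\le10$ we have $\om_s/\om_{2s}\le\om_0/\om_{20}$. Thus $\om\in\DD$ by Lemma~\ref{le:doubling}.

\textbf{Second step: decay.} Take $x=2^k$ and $y=2^{j+1}$, with $0\le j\le k$. By \eqref{eq:lower} and Lemma~\ref{le:doubling}, $g_x(r_{j+1})\gtrsim\om_{9\cdot2^k}/\om_{2^j}\asymp w_k/w_j$. So Lemma~\ref{le:embed} and \eqref{eq:upper} yield
\[
\sum_{j=0}^k2^{-j}\Big(\frac{w_k}{w_j}\Big)^p\lesssim\|g_x\|^p_{H(\infty,p)}\lesssim2^{-k}.
\]
After division by $w_k^p$ this is condition (a) of Lemma~\ref{le:weights}, and \eqref{eq:decay} follows for some $\alpha>\frac1p$.
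\end{proof}

\subsection{Sufficiency in Theorem~\ref{th:main}}

\begin{proposition}\label{pr:suf}
Let $1\le p<\infty$ and $T\in\{\Ho,\widetilde{\Ho}\}$. If $\om\in\DD$ satisfies \eqref{eq:decay} for some $\alpha>\frac1p$, then $T:X_p\to Y_p$ is well defined and bounded.
\end{proposition}

\begin{proof}
Let $f\in X_p$, and put
\[
F(t)=M_\infty(t,f),\qquad b_k=2^{-k/p}F(r_{k+1}),\qquad
\la_j=\frac1{w_j}\sum_{k=j}^\infty F(r_{k+1})w_k.
\]
By condition (b) of Lemma~\ref{le:weights},
\[
2^{-j/p}\la_j=\sum_{k=j}^\infty\frac{a_k}{a_j}\,b_k\lesssim\sum_{m=0}^\infty2^{-\e m}b_{j+m}.
\]
The triangle inequality in $\ell^p$ and Lemma~\ref{le:embed} now give
\begin{equation}\label{eq:lambda}
\sum_{j=0}^\infty2^{-j}\la_j^p\lesssim\sum_{k=0}^\infty b_k^p\lesssim\|f\|^p_{X_p}.
\end{equation}

Since $F$ is non-decreasing, $F(r_j)\le\la_j$ and $\int_{r_j}^1F(t)\om(t)\,dt\le\la_jw_j$. Splitting the next integral at $r_j$ and using \eqref{eq:block}, we get
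\begin{equation}\label{eq:majorant}
\int_0^1F(t)t^{n/2}\om(t)\,dt\le F(r_j)\om_{n/2}+\la_jw_j\lesssim\la_jw_j,\quad n\in I(j).
\end{equation}
The case $n=0$ shows that $T(f)$ is well defined. By \eqref{eq:series}, its coefficients are $c_n=\mu_n/v_n$, where
\[
\mu_n=\int_0^1h(t)t^n\om(t)\,dt,\qquad v_n=2(n+1)\om_{2n+1},\qquad |h|\le F.
\]

Fix $n\in I(j)$. From $(1-t)t^{n/2}\le\int_t^1s^{n/2}\,ds\le\frac2{n+1}$ it follows that $(n+1)(1-t)t^n\le2t^{n/2}$. This inequality, together with \eqref{eq:majorant} and \eqref{eq:block}, gives
\begin{gather*}
|\mu_n|+(n+1)|\mu_{n+1}-\mu_n|\le3\int_0^1F(t)t^{n/2}\om(t)\,dt\lesssim\la_jw_j,\\
|v_{n+1}-v_n|\le2\om_{2n+3}+2(n+1)\int_0^1(1-t^2)t^{2n+1}\om(t)\,dt\le10\,\om_{n/2}\lesssim w_j.
\end{gather*}
Moreover, $v_n\asymp v_{n+1}\asymp(n+1)w_j$ by \eqref{eq:block}. Therefore
\[
|c_n|\lesssim\frac{\la_j}{n+1},\qquad
|c_{n+1}-c_n|=\frac{|\mu_{n+1}-\mu_n-c_n(v_{n+1}-v_n)|}{v_{n+1}}\lesssim\frac{\la_j}{(n+1)^2}.
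\]
By Lemma~\ref{le:coef} and \eqref{eq:lambda}, $\|T(f)\|^p_{Y_p}\lesssim\sum_j2^{-j}\la_j^p\lesssim\|f\|^p_{X_p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Propositions~\ref{pr:nec} and~\ref{pr:suf} give (i)$\Leftrightarrow$(v), and Lemma~\ref{le:weights} gives (iii)$\Leftrightarrow$(iv)$\Leftrightarrow$(v). Trivially (ii) implies (iii). Finally, assume (v), and choose $K>1$ with $CK^{-\alpha}\le\frac12$. Then \eqref{eq:decay} gives $\omg(r)\ge2\omg(1-\frac{1-r}K)$, so $\om\in\Dd$. Since (iii) also holds, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:p1}]
By the two propositions, for every $p\ge1$ the boundedness of $T:X_p\to Y_p$ is equivalent to condition (v) of Theorem~\ref{th:main}. This proves (ii), with $p_0$ the infimum of $1/\alpha$ over the $\alpha>0$ for which \eqref{eq:decay} holds. Here $p_0=\infty$ if there is no such $\alpha$ or if $\om\notin\DD$.

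For (i), let $p=1$ and $\om\in\DD$. By \eqref{eq:block},
\[
\sup_{r_k\le r\le r_{k+1}}\frac{\omg(r)}{1-r}\int_0^r\frac{dt}{\omg(t)}\asymp a_k\sum_{j=0}^ka_j^{-1},\quad k\ge0.
\]
So the supremum in (i) is finite exactly when condition (a) of Lemma~\ref{le:weights} holds, that is, when \eqref{eq:decay} holds for some $\alpha>1$.
\end{proof}

\end{document}
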